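# A Simple, Dimension-Free Confidence Interval for Quadratic Functions of a Normal Mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies inference on a quadratic function of a normal mean, which is the limit problem whenever a vanishing gradient threatens the delta method. I give a confidence interval with three properties:

- It has the stated coverage in finite samples, for every quadratic function (definite or not) and in every dimension (finite or not).
- It uses the ordinary normal critical value and needs no pre-test, tuning constant, or simulation.
- It agrees to first order with the delta-method interval where the gradient dominates, and it shrinks at rate $1/n$ where the gradient vanishes.

The interval is the union of two shifted copies of the nominal likelihood ratio interval. Neither copy is valid in general. Validity of the union rests on a sharp inequality: the median of a Gaussian quadratic form lies below its mean by at most the largest positive eigenvalue. The result extends, uniformly, to smooth functions of asymptotically normal estimators. One application is a confidence set for the two-stage least squares estimand under weak instruments and heterogeneous effects.

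## 1 Introduction

Many parameters are quadratic in something that can be estimated with approximately normal error. Examples are indirect effects, variance components, differences in model fit, and kernel distances between distributions. If $X$ is normal with mean $\theta$ and $f$ is quadratic, then $f(X)-f(\theta)$ has a normal part and a chi-square part. Their relative size depends on the gradient of $f$ at $\theta$, which is poorly estimated exactly when it matters. Ignoring this is costly. For $f(\theta)=\|\theta\|^2$ in ten dimensions with identity covariance, the nominal 95% likelihood ratio interval covers $f(0)$ with probability 4.6%.

The known remedies give up either the usual critical value or simplicity. Projecting a joint confidence set replaces 1.96 by a number that grows with dimension. Concentration inequalities (Laurent and Massart, 2000) replace it by at least 2.72. Andrews and Mikusheva (2016) bound the minimum distance statistic through the curvature of the null surface, and their critical value rises to the projection value as curvature becomes unbounded. Kline, Saggio, and Sølvsten (2020) apply that bound after choosing a number of dominant eigenvalues. Shi (2015) combines a bias correction with a tuning constant and a simulated critical value. Verdinelli and Wasserman (2024) single out the difficulty and settle for intervals of length $n^{-1/2}$ where estimation error is of order $1/n$.

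The closest work is by Bei and Navjeevan (2026). They show that the $\chi^2_1$ critical value is valid in two-dimensional indefinite problems that satisfy certain conditions, and they otherwise turn to a bootstrap. To my knowledge, it has remained open whether one can keep the $\chi^2_1$ critical value for all quadratic functions, in all dimensions, with guaranteed coverage and without a first step that localizes $\theta$. I show that one can.

The interval resembles that of Stoye (2020), who treats a parameter lying between two estimated bounds. He does not pre-test the nuisance parameter, in his case the distance between the bounds. He keeps the critical value that is correct when this distance is infinite, and he covers the shortfall elsewhere by taking a union with a second interval. He then proves, for uncorrelated estimators, that infinity is least favorable for the union. Here the nuisance parameter is the gradient, and the second interval is a translate of the first. The proof that infinity is least favorable requires different tools.

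A slightly enlarged version of the 95% interval can be described in words. Let $M$ be half the Hessian of $f$, in coordinates where $X$ has identity covariance.

- Subtract the trace of $M$ from the plug-in estimate.
- Add and subtract 1.96 delta-method standard errors.
- Extend the upper end by 4.85 times the largest positive eigenvalue of $M$, if there is one. Extend the lower end likewise, using the most negative eigenvalue.

Section 2 states the results and explains them. Section 3 compares lengths, Section 4 treats instrumental variables, and Section 5 concludes. Proofs are in the Appendix.

## 2 A Curvature-Adjusted Confidence Interval

Let $\mathcal H$ be a real separable Hilbert space. Little is lost by reading $\mathcal H=\mathbb R^d$.

**Assumption 1.** *One observes $X\sim N(\theta,\Sigma)$ in $\mathcal H$, where $\Sigma$ is known and may be singular. The parameter of interest is $f(\theta)$, where $f(x)=\langle x,Ax\rangle+\langle a,x\rangle+a_0$ and $A$ is bounded and self-adjoint.*

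Fix $\alpha\in(0,1)$ and write $z=\Phi^{-1}(1-\alpha/2)$. Define
$$M=\Sigma^{1/2}A\Sigma^{1/2},\qquad \tau=\operatorname{tr}M,\qquad \lambda_\pm=\sup_{\|u\|\le1}\pm\langle u,Mu\rangle,\qquad s(x)=\|\Sigma^{1/2}\nabla f(x)\|.$$
Thus $\tau$ is the bias of $f(X)$, the numbers $\lambda_\pm$ are nonnegative, and $s(X)$ is the delta-method standard error. The nominal likelihood ratio interval is $I=[\underline f,\overline f]$, where
$$\underline f=\inf_{\|u\|\le z}f(X+\Sigma^{1/2}u),\qquad \overline f=\sup_{\|u\|\le z}f(X+\Sigma^{1/2}u).$$

**Definition 1.** *The curvature-adjusted interval is*
$$CI=[L,U],\qquad L=\underline f-\tau-\lambda_-,\qquad U=\overline f-\tau+\lambda_+ .$$

**Theorem 1.** *Let Assumption 1 hold.*

*(i) For every $\theta$, $\Pr(L>f(\theta))\le\alpha/2$ and $\Pr(U<f(\theta))\le\alpha/2$.*

*(ii) $CI$ is contained in*
$$\bigl[f(X)-\tau-zs(X)-(z^2+1)\lambda_-,\;\; f(X)-\tau+zs(X)+(z^2+1)\lambda_+\bigr],\tag{2.1}$$
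*and its expected length is at most $2z\sqrt{s(\theta)^2+4\operatorname{tr}M^2}+(z^2+1)(\lambda_++\lambda_-)$. Along any sequence of problems with $s(\theta)^2/\operatorname{tr}M^2\to\infty$, its endpoints are $f(X)-\tau\mp(z+o_p(1))s(\theta)$ and its coverage tends to $1-\alpha$. In particular, if $M\ne0$, infimal coverage equals $1-\alpha$.*

*(iii) Suppose $\mathcal H=\mathbb R^d$, $\Sigma$ is nonsingular, and $\lambda_+>0$. If $\lambda_+$ is replaced in $U$ by any smaller constant, the bound on $\Pr(U<f(\theta))$ fails for some $\theta$. The same holds for $\lambda_-$ and $L$.*

*Proof.* See Appendix B.

The main ingredient is the following inequality.

**Lemma 1.** *Let $Z\sim N(0,I_d)$, let $M$ be any symmetric matrix and $b$ any vector, and set $Y=Z'MZ+b'Z$. Then*
$$\Pr(Y\ge \operatorname{tr}M-\lambda_+)\ge\tfrac12,\qquad \Pr(Y\le \operatorname{tr}M+\lambda_-)\ge\tfrac12 .$$

*Proof.* See Appendix A.

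The bounds involve neither $d$ nor $b$. They are sharp, because $Z_1^2+bZ_1$ has mean 1 and a median that tends to 0 as $b\to\infty$. If $M$ is semidefinite, one of the two follows from the comparison of mean and median for convex functions of a Gaussian vector (Kwapień, 1994). I have not found the general statement in the literature.

**Remark 1.** Trying both $u$ and $-u$ shows that $\overline f\ge f(X)+z^2\lambda_+$ and $\underline f\le f(X)-z^2\lambda_-$. So $CI$ contains the unbiased estimator $f(X)-\tau$ and has length at least $(z^2+1)(\lambda_++\lambda_-)$. Also, if $z\ge1$, the two translates below overlap, and
$$CI=(I-\tau-\lambda_-)\cup(I-\tau+\lambda_+).$$
Neither translate is valid in general. For $f(x)=x^2$ and $\Sigma=1$, the first one covers if and only if $\bigl||X|-\sqrt{\theta^2+1}\bigr|\le z$. For large $\theta$, this probability falls short of $1-\alpha$ by a term of order $\theta^{-2}$. The second translate fails in the same way for $f(x)=-x^2$.

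**Remark 2.** Computing $\overline f$ is a trust region problem (Moré and Sorensen, 1983), which reduces to a convex minimization in one scalar. The outer interval (2.1) avoids even that and is the rule described in the introduction.

**Remark 3.** Part (ii) compares $CI$ with an oracle who knows $\sigma^2=\operatorname{Var}f(X)=s(\theta)^2+2\operatorname{tr}M^2$. The leading term of the length bound lies between $2z\sigma$ and $2\sqrt2\,z\sigma$, and the remainder is at most $(z^2+1)\sigma$. The factor $\sqrt2$ is a real cost when the gradient is small and $M$ has many comparable eigenvalues. In that regime $f(X)$ is again nearly normal, and methods designed for it are asymptotically shorter.

The proof of Theorem 1(i) has two parts. By Lemma 1, $f(X)-\tau+\lambda_+$ is at least $f(\theta)$ with probability one half or more. By Gaussian isoperimetry, enlarging any set of probability one half by distance $z$ yields probability at least $\Phi(z)$. Maximizing $f$ over a ball of radius $z$ performs exactly this enlargement. The extremal sets for isoperimetry are half-spaces, and level sets of $f$ look like half-spaces when the gradient is large. This is why the regular limit is least favorable.

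I now drop exact normality and allow $f$ to be any twice continuously (Fréchet) differentiable function on $\mathcal H$. Let $\mathcal P$ be a class of distributions, $\hat\theta$ an estimator of $\theta(P)$, and $\hat\Sigma/n$ an estimator of its covariance. Let $CI_n$ be the interval of Definition 1 with $(X,\Sigma,A)$ replaced by $(\hat\theta,\hat\Sigma/n,\frac12\nabla^2f(\hat\theta))$.

**Assumption 2.** *For any sequence $P_n\in\mathcal P$, with $\theta_n=\theta(P_n)$, every subsequence has a further subsequence along which $\theta_n\to\theta_\infty$, $\sqrt n(\hat\theta-\theta_n)\overset{d}{\to}N(0,\Sigma)$, $\hat\Sigma\overset{p}{\to}\Sigma$ in trace norm, and one of the following holds:*

*(a) $\sqrt n\,\nabla f(\theta_n)$ converges and $\Sigma^{1/2}\nabla^2f(\theta_\infty)\Sigma^{1/2}\neq0$;*

*(b) $\sqrt n\,\|\nabla f(\theta_n)\|\to\infty$ and $\nabla f(\theta_n)/\|\nabla f(\theta_n)\|\to g$ with $\Sigma g\ne0$.*

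In $\mathbb R^d$ with nonsingular $\Sigma$, the dichotomy is automatic if the Hessian is nonzero at each critical point of $f$. The Hessian need not have full rank.

**Theorem 2.** *Under Assumption 2,*
$$\liminf_{n\to\infty}\ \inf_{P\in\mathcal P}\ \Pr\bigl(f(\theta(P))\in CI_n\bigr)\ge1-\alpha .$$
*In case (a), the length of $CI_n$ is $O_p(1/n)$. In case (b), coverage tends to $1-\alpha$, and the endpoints differ from those of the delta-method interval by $o_p(\|\nabla f(\theta_n)\|/\sqrt n)$.*

*Proof.* See Appendix C.

**Remark 4.** Infinite dimension is useful for the squared maximum mean discrepancy (Gretton et al., 2012). There $f=\|\cdot\|^2$ and $\theta$ is a difference of mean embeddings. Take a bounded kernel and independent samples of size $n$ from $P$ and $(1-t_n)P+t_nQ$. Then $\theta_n=t_nh$ for a fixed function $h$. The summands are bounded and drawn from mixtures of two fixed laws, so the Hilbert space central limit theorem and law of large numbers apply. If $h$ is not $P$-almost surely constant, Assumption 2 holds for every sequence $t_n\in[0,1]$. A single interval therefore handles the null, all rates of approach to it, and fixed alternatives.

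## 3 Numerical Illustration

Consider $f(\mu,\nu)=\mu'\nu$ with $\mu,\nu\in\mathbb R^K$ and $\Sigma=I_{2K}$, as in an indirect effect through $K$ mediators. Here $\tau=0$ and $\lambda_\pm=1/2$. By (2.1), the 95% interval has length at most $3.92\,s(X)+4.85$. The projection interval has length at least $2s(X)(\chi^2_{2K,.95})^{1/2}$. Table 1 reports the implied bounds, which hold for every sample with the given $s(X)$.

| $s(X)$ | Delta method | Projection, $K=2$ | Projection, $K=5$ | Projection, $K=10$ |
|---|---|---|---|---|
| 5 | 1.25 | 0.80 | 0.58 | 0.44 |
| 10 | 1.13 | 0.72 | 0.52 | 0.40 |
| 20 | 1.07 | 0.68 | 0.49 | 0.38 |

*Table 1: Upper bounds on the length of $CI$ relative to other 95% intervals. The delta-method interval has no coverage guarantee.*

The interval is conservative near a critical point of $f$. In the ten-dimensional example from the introduction, it covers $f(0)$ when $1.04\le\|X\|\le5.12$, which has probability 99.6%. Special cases also admit shorter intervals. These include the two-dimensional problems in which Bei and Navjeevan (2026) validate $I$ itself.

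## 4 Application to Instrumental Variables

Let $Y$ be an outcome, $D$ a treatment, $Z\in\mathbb R^K$ instruments, and $C$ controls. Tildes denote residuals from projection on $C$. Write $W=E\tilde Z\tilde Z'$ and $\gamma=E\tilde Z\tilde D$. Let $\delta$ and $\pi=W^{-1}\gamma$ be the reduced-form and first-stage coefficients.

With heterogeneous effects, $\delta$ need not be proportional to $\pi$, so Anderson–Rubin sets can be empty or misleadingly short. This is the problem that motivates Stoye (2020), in a different model. The natural pseudotrue parameter is the two-stage least squares estimand $\beta^*=\gamma'\delta/\gamma'\pi$.

Lee (2018) gives standard errors for $\beta^*$ under strong instruments, and Yap (2024) treats a jackknife analog with many weak instruments. For fixed $K$, Vestre (2026) combines a likelihood ratio statistic with a first step in the manner of Berger and Boos (1994). The same problem is addressed in arXiv:2612.42488. Validity for $\beta^*$ is therefore not new in itself. What Theorem 2 offers is an explicit rule with the normal critical value and no first step. I make no claim about relative power under weak instruments.

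For a candidate value $b$, let $\eta(b)=\delta-b\pi$. Then $b=\beta^*$ if and only if $\gamma'\eta(b)=0$, which is a quadratic restriction. The sample analogs $(\hat\gamma,\hat\eta(b))$ have influence function
$$\bigl(\tilde Z\tilde D-\gamma,\ \ W^{-1}\tilde Z\varepsilon(b)\bigr),$$
where $\varepsilon(b)$ is the residual from projecting $Y-bD$ on $(Z,C)$. Let $\hat\Sigma(b)$ be the sample covariance of the estimated influence function, and let $CI_n(b)$ be the resulting interval for $f(\gamma,\eta)=\gamma'\eta$. Report
$$CS_n=\{b:0\in CI_n(b)\}.$$

**Corollary 1.** *Fix $\kappa>0$. Let $\mathcal P$ contain the i.i.d. sampling distributions with $\pi\ne0$, $E\|(Y,D,Z,C)\|^{4+\kappa}\le1/\kappa$, $E[(Z',C')'(Z',C')]\succeq\kappa I$, and $\operatorname{Var}((Y,D)\mid Z,C)\succeq\kappa I$ almost surely. Then*
$$\liminf_{n\to\infty}\inf_{P\in\mathcal P}\Pr(\beta^*\in CS_n)\ge1-\alpha .$$
*For fixed $P$, $CS_n$ differs from the misspecification-robust Wald interval by $o_p(n^{-1/2})$ in Hausdorff distance.*

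*Proof.* See Appendix D.

Instrument strength, heterogeneity, and $|\beta^*|$ are unrestricted, and heteroskedasticity is allowed. By Remark 1, $CI_n(b)$ contains the bias-corrected estimate of $\gamma'\eta(b)$, which is affine in $b$. Unless the slope is exactly zero, its root lies in $CS_n$, so the set is not empty. In the normal model with known $W$ and known covariance, Theorem 1 gives coverage in finite samples for every $K$.

## 5 Conclusion

The normal critical value suffices for inference on any quadratic function of a normal mean, provided that one reports the union of two suitably shifted intervals. The shifts depend on the trace and the two extreme eigenvalues of a known operator, and the eigenvalue terms cannot be reduced in general. As in Stoye (2020), the union makes the regular limit least favorable, so the nuisance parameter never has to be localized.

Two questions remain. One is whether an equally simple finite-sample rule can remove the factor $\sqrt2$ of Remark 3. The other is whether the approach extends to points where the Hessian vanishes along with the gradient.

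## Appendix A: Proof of Lemma 1

It suffices to prove the first inequality, since the second follows on replacing $Y$ by $-Y$. Step 1 reduces the problem to a rational exponent. Step 2 constructs a curve on which that exponent is real. Step 3 moves the inversion integral to the curve, where its sign can be read off.

The curve is a path of steepest descent. Constructing it by monotonicity in the angle follows the treatment of the "spine" of a Rogers function in Kwaśnicki (2019), though I prove everything that is needed.

**Step 1: Reduction.** Rotate so that $M=\operatorname{diag}(m_1,\dots,m_d)$ with $m_1$ largest. If $m_1\le0$, add an independent term $\epsilon Z_0^2$, which leaves $\operatorname{tr}M-\lambda_+$ unchanged, and let $\epsilon\downarrow0$ at the end. A lower bound on the probability of a closed half-line is preserved under weak limits. So assume $m_1>0$ and rescale to $m_1=1/2$.

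Put $G=Y-\operatorname{tr}M+1/2$ and $a_j=2m_j\le1$. The claim is that $\Pr(G\ge0)\ge1/2$. For imaginary $s$,
$$Ee^{sG}=(1-s)^{-1/2}e^{K(s)},\qquad K(s)=\sum_{j\ge1}\frac{b_j^2s^2}{2(1-a_js)}-\frac12\sum_{j\ge2}\bigl(\log(1-a_js)+a_js\bigr).$$
Since $-\log(1-as)-as=\int_0^a ts^2(1-ts)^{-1}dt$, we have
$$K(s)=\int\frac{s^2}{1-as}\,\mu(da)\tag{A.1}$$
for a finite positive measure $\mu$ with compact support in $(-\infty,1]$.

Approximate $\mu$ weakly by finitely supported measures on a fixed compact subset of $(-\infty,1]$, each with an atom at 0. In (A.1), an atom at 0 is the exponent of a centered normal variable. An atom at $a\ne0$ is the exponent of a centered compound Poisson variable, because
$$\frac{s^2}{1-as}=\frac1{a^2}\Bigl(\frac1{1-as}-1-as\Bigr).$$
Each approximation therefore defines a random variable, and these converge weakly to $G$ by Lévy's continuity theorem. Hence we may assume that $\mu$ has finite support and that $w_0=\mu(\{0\})>0$. Then $K$ is rational, its poles are real, and $K(s)=w_0s^2+O(|s|)$ at infinity.

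**Step 2: A curve on which $K$ is real.** Write $s=re^{i\varphi}$ with $\varphi\in[0,\pi]$, and let $c=\cos\varphi$. Away from poles,
$$\operatorname{Im}K(s)=r^2\sin\varphi\;h(r,c),\qquad h(r,c)=\int\frac{2c-ar}{1-2arc+a^2r^2}\,\mu(da).$$
The derivative of the integrand with respect to $c$ is $2/(1-2arc+a^2r^2)^2$. So $h(r,\cdot)$ is strictly increasing on $(-1,1)$.

Let $c(r)$ be its zero if there is one. Otherwise set $c(r)=1$ if $h(r,\cdot)<0$ throughout, and $c(r)=-1$ if $h(r,\cdot)>0$ throughout. Define $\varphi(r)=\arccos c(r)$ and $\zeta(r)=re^{i\varphi(r)}$.

Continuity and strict monotonicity of $h$ make $c(\cdot)$ continuous. It is also semialgebraic, so it is smooth and monotone on each of finitely many intervals. Thus $\zeta$ is a piecewise smooth, locally rectifiable curve. It has four properties.

*(P1) The curve avoids the poles of $K$, and $K$ is real on it.* Suppose $a>0$ is an atom and $r=1/a$. Its term in $h$ is a positive multiple of $(2c-1)/(2-2c)$, which tends to $+\infty$ as $c\uparrow1$, while the other terms stay bounded. Hence $c(r)<1$. Symmetrically, $c(1/|a|)>-1$ for an atom $a<0$. At each point of the curve, either $h=0$ or $\sin\varphi=0$, so $K$ is real.

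*(P2) $\varphi(r)\to\pi/2$ as $r\to0$ and as $r\to\infty$.* For fixed $c\in(-1,1)$, $h(r,c)$ tends to $2c\mu(\mathbb R)$ in the first limit and to $2cw_0$ in the second.

*(P3) $|1-\zeta(r)|\ge1$.* If $2c>r$, then $2c-ar>0$ for all $a\le1$, so $h(r,c)>0$. Therefore $2c(r)\le r$, and $|1-\zeta|^2=1-2rc(r)+r^2\ge1$. This is the only use of the bound on the eigenvalues.

*(P4) $K(\zeta(r))$ is nonincreasing in $r$.* On a smooth piece, its derivative is $\zeta K'(\zeta)\,(1/r+i\varphi'(r))$. This number is real by (P1), so $\zeta K'(\zeta)$ is a real multiple of $1/r-i\varphi'(r)$. The derivative therefore has the sign of
$$\operatorname{Re}\bigl(\zeta K'(\zeta)\bigr)=\partial_\varphi\operatorname{Im}K=r^2\bigl(c\,h-\sin^2\!\varphi\;\partial_ch\bigr).$$
If $|c(r)|<1$, then $h=0$ and this is negative. If $c(r)=1$, then $h\le0$, and if $c(r)=-1$, then $h\ge0$. In both of these cases it is nonpositive.

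**Step 3: Inversion.** The distribution of $G$ is continuous with finite mean, and its characteristic function has Gaussian decay. By the formula of Gil-Pelaez (1951),
$$\Pr(G\ge0)-\frac12=\frac1\pi\lim_{\epsilon\to0,\,R\to\infty}\operatorname{Im}\int_{i\epsilon}^{iR}\frac{e^{K(s)}}{s\sqrt{1-s}}\,ds .$$
Take $v=\sqrt{1-s}$ in the closed fourth quadrant when $\operatorname{Im}s\ge0$. The integrand is analytic in the open upper half-plane. By (P1) and (P3), it extends continuously to any real points of the curve.

Cauchy's theorem thus replaces the segment by $\zeta([\epsilon,R])$ and two circular arcs. By (P2), the angle spanned by each arc tends to zero. The inner arc contributes $o(1)$ because the integrand is $O(1/\epsilon)$ there. The outer arc contributes $o(1)$ because $\operatorname{Re}K\le-w_0R^2/2$ on it for large $R$.

Now define
$$u(s)=\frac{1-v}{1+v}=\frac{1-|v|^2-2i\operatorname{Im}v}{|1+v|^2},\qquad\text{so that}\qquad d\log u=\frac{ds}{s\sqrt{1-s}} .$$
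On the curve, $u\neq0$ and $\operatorname{Im}u\ge0$, and (P3) gives $\operatorname{Re}u\le0$. Hence $\omega(r)=\arg u(\zeta(r))-\pi/2$ is continuous with values in $[0,\pi/2]$. Since $u(s)\sim s/4$ near zero, (P2) gives $\omega(r)\to0$ as $r\to0$.

Write $k(r)=e^{K(\zeta(r))}$. This function is positive and nonincreasing, and it tends to 1 as $r\to0$. Integration by parts gives
$$\operatorname{Im}\int_{\zeta([\epsilon,R])}e^K\,d\log u=\int_\epsilon^Rk\,d\omega=k(R)\omega(R)-k(\epsilon)\omega(\epsilon)+\int_\epsilon^R\omega\,d(-k)\ \ge\ -k(\epsilon)\omega(\epsilon).$$
The right side tends to zero, so $\Pr(G\ge0)\ge1/2$. ∎

## Appendix B: Proof of Theorem 1

Replacing $f$ by $-f$ exchanges the roles of the endpoints, so in (i) and (iii) it suffices to treat $U$.

**Step 1: Coverage.** First let $\Sigma$ have finite rank $k$. Write $X=\theta+\Sigma^{1/2}Z$, with $Z$ standard normal on the range of $\Sigma$, which we identify with $\mathbb R^k$. The set
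$$B=\{v\in\mathbb R^k: f(\theta+\Sigma^{1/2}v)-f(\theta)\ge\tau-\lambda_+\}$$
is closed, and $\Pr(Z\in B)\ge1/2$ by Lemma 1.

The Gaussian isoperimetric inequality (Borell, 1975; Sudakov and Tsirelson, 1978) states that any Borel set with $\Pr(Z\in B)\ge1/2$ satisfies $\Pr(\operatorname{dist}(Z,B)\le z)\ge\Phi(z)$. On this event, $Z+u\in B$ for some $\|u\|\le z$. Then $\overline f\ge f(\theta)+\tau-\lambda_+$, that is, $U\ge f(\theta)$.

In general, note that $U$ is continuous in $(X,\Sigma)$ when $\Sigma$ carries the trace norm. Indeed, $\tau=\operatorname{tr}(A\Sigma)$, the square root is continuous in operator norm, and $f$ is Lipschitz on bounded sets. Project $X-\theta$ on the first $k$ eigenvectors of $\Sigma$ and call the resulting endpoint $U_k$. Then $U_k\to U$ almost surely, so
$$\Pr(U<f(\theta))\le\liminf_k\Pr(U_k<f(\theta))\le\Phi(-z).$$
This proves (i).

Appendix C needs a slightly stronger statement:
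$$M\ne0\quad\Longrightarrow\quad\Pr(U\le f(\theta))\le\Phi(-z).\tag{B.1}$$
Write $U(z)$ to show the dependence on the radius, and let $0<z'<z$. Suppose that $U(z')=U(z)=f(\theta)$. The function $q(u)=f(X+\Sigma^{1/2}u)$ attains its supremum over the ball of radius $z'$, because $\Sigma^{1/2}$ is compact. The maximizer is a local maximum of the quadratic $q$, hence a global one. So $M\preceq0$, which gives $\lambda_+=0$ and $\tau<0$.

Almost surely, $X-\theta$ lies in the closure of the range of $\Sigma^{1/2}$, so $\sup q\ge f(\theta)$. Then $U(z)=\sup q-\tau>f(\theta)$, a contradiction. Consequently $U(z)\le f(\theta)$ implies $U(z')<f(\theta)$ almost surely. Apply (i) at $z'$ and let $z'\uparrow z$ to obtain (B.1).

**Step 2: Length.** Expanding $f$ around $X$ gives
$$zs(X)-z^2\lambda_-\ \le\ \overline f-f(X)\ \le\ zs(X)+z^2\lambda_+,$$
and symmetrically for $\underline f$. This proves (2.1). Next,
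$$\Sigma^{1/2}\nabla f(X)=\Sigma^{1/2}\nabla f(\theta)+2\Sigma^{1/2}A(X-\theta),$$
where the last term has mean zero and expected squared norm $4\operatorname{tr}M^2$. So $Es(X)^2=s(\theta)^2+4\operatorname{tr}M^2$, and Jensen's inequality yields the length bound.

If $s(\theta)^2/\operatorname{tr}M^2\to\infty$, the same display gives $s(X)/s(\theta)\overset{p}{\to}1$. Also $\lambda_\pm/s(\theta)\to0$, since $\lambda_\pm^2\le\operatorname{tr}M^2$. This proves the expansion of the endpoints. Moreover, $f(X)-\tau-f(\theta)$ is a $N(0,s(\theta)^2)$ variable plus a centered term with variance $2\operatorname{tr}M^2$, so coverage tends to $1-\alpha$. If $M\ne0$, such a sequence is given by $\theta=R\,\Sigma^{1/2}u$ with $Mu\ne0$ and $R\to\infty$. This proves (ii).

**Step 3: Sharpness.** After an affine change of coordinates, $\Sigma=I$ and $f(x)=\lambda_+x_1^2+g(x_{-1})$, where $g$ is a quadratic polynomial with trace term $\tau-\lambda_+$. Take $\theta=(R,0)$, write $X=\theta+Z$, and replace $\lambda_+$ in $U$ by $\ell<\lambda_+$. Below, $C$ and $C'$ do not depend on $R$.

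If $x_1\ge R/2$ and $\|(u_1,v)\|\le z$, then $z-u_1\ge\|v\|^2/(2z)$. Hence
$$(x_1+u_1)^2\le(x_1+z)^2-R\|v\|^2/(2z).$$
Also $g(x_{-1}+v)\le g(x_{-1})+\|\nabla g(x_{-1})\|\,\|v\|+\lambda_+\|v\|^2$. Maximizing over $v$ shows that, for large $R$ and $Z_1\ge-R/2$,
$$\overline f\le\lambda_+(R+Z_1+z)^2+g(Z_{-1})+C(1+\|Z_{-1}\|^2)/R .$$

Let $T=\tau-\ell-g(Z_{-1})+g(0)$, which is independent of $Z_1$ and has mean $\lambda_+-\ell$. Taking square roots, we find that the modified endpoint lies below $f(\theta)$ whenever $\|Z_{-1}\|\le R^{1/4}$ and
$$-\frac R2\le Z_1<-z+\frac{T}{2\lambda_+R}-\frac{C'(1+\|Z_{-1}\|^4)}{R^2}.$$
Conditioning on $Z_{-1}$ and expanding $\Phi$, this event has probability
$$\frac\alpha2+\frac{\phi(z)(\lambda_+-\ell)}{2\lambda_+R}+o(1/R),$$
which exceeds $\alpha/2$ for large $R$. ∎

## Appendix C: Proof of Theorem 2

Choose a subsequence and distributions $P_n$ along which coverage converges to the liminf in the statement. Pass to a further subsequence as in Assumption 2. Let $\xi_n=\sqrt n(\hat\theta-\theta_n)$, $A=\frac12\nabla^2f(\theta_\infty)$, and $CI_n=[L_n,U_n]$. By continuity of the Hessian,
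$$n\bigl(f(\theta_n+v/\sqrt n)-f(\theta_n)\bigr)=\langle\sqrt n\,\nabla f(\theta_n),v\rangle+\langle v,Av\rangle+o(1)\tag{C.1}$$
uniformly over bounded sets of $v$. The trace and eigenvalue corrections, multiplied by $n$, converge in probability to those computed from $(A,\Sigma)$.

**Case (a).** Let $h=\lim\sqrt n\,\nabla f(\theta_n)$ and $q(v)=\langle h,v\rangle+\langle v,Av\rangle$. By (C.1) and the continuity noted in Appendix B,
$$n\bigl(L_n-f(\theta_n),\,U_n-f(\theta_n)\bigr)\overset{d}{\to}(L,U).$$
Here $[L,U]$ is the interval of Definition 1 for the function $q$ and an observation from $N(0,\Sigma)$. In particular, the length of $CI_n$ is $O_p(1/n)$. Since $q(0)=0$ and $M\neq0$, the portmanteau theorem and (B.1) give
$$\limsup_n\Pr(U_n<f(\theta_n))\le\Pr(U\le0)\le\alpha/2 .$$
The same argument applies to $L_n$.

**Case (b).** Divide (C.1) by $r_n=\sqrt n\,\|\nabla f(\theta_n)\|\to\infty$. The quadratic term and the corrections vanish, leaving
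$$\frac n{r_n}\bigl(L_n-f(\theta_n),\,U_n-f(\theta_n)\bigr)=\bigl(\langle g,\xi_n\rangle-z\|\Sigma^{1/2}g\|,\ \langle g,\xi_n\rangle+z\|\Sigma^{1/2}g\|\bigr)+o_p(1).$$
Because $\langle g,\xi_n\rangle\overset{d}{\to}N(0,\|\Sigma^{1/2}g\|^2)$ with positive variance, coverage tends to $1-\alpha$. The delta-method interval has the same expansion, since $\sqrt n\,\nabla f(\hat\theta)/r_n\overset{p}{\to}g$. ∎

## Appendix D: Proof of Corollary 1

**Step 1: Coverage.** Write $b=\beta^*$ and $k=\sqrt{1+b^2}$. Dividing $\eta$ by $k$ divides $CI_n(b)$ by $k$, so it does not affect whether 0 is covered. We may therefore apply Theorem 2 to $\theta=(\gamma,\eta(b)/k)$, which is bounded over $\mathcal P$ and satisfies $f(\theta)=0$.

The estimators $(\hat\gamma,\hat\delta,\hat\pi)$ are smooth functions of second sample moments, and $(1,b)/k$ lies on the unit circle. The moment and eigenvalue bounds thus give the convergence statements of Assumption 2 along subsequences, by Lyapunov's theorem, the delta method, and the law of large numbers. The limit $\Sigma$ may be singular, so the dichotomy must be checked.

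Take $p,q\in\mathbb R^K$ with $p'q=0$, and consider $p'\tilde Z\tilde D+q'W^{-1}\tilde Z\varepsilon(b)/k$. Its variance is at least the expectation of its conditional variance given $(Z,C)$, which is at least
$$\kappa\,E\Bigl[\bigl(q'W^{-1}\tilde Z/k\bigr)^2+\bigl(p'\tilde Z-(b/k)\,q'W^{-1}\tilde Z\bigr)^2\Bigr]=\kappa\,(p'Wp+q'W^{-1}q).$$
The eigenvalues of $W$ are bounded above and away from zero. Hence
$$g\ne0\ \text{ and }\ f(g)=0\quad\Longrightarrow\quad\Sigma g\ne0.\tag{D.1}$$

The gradient of $f$ at $\theta$ is $\theta$ with its two blocks swapped, so $f(\nabla f(\theta))=0$. If $\sqrt n\,\nabla f(\theta_n)$ is unbounded, (D.1) therefore gives case (b) along a subsequence.

Otherwise it converges along a subsequence, and case (a) requires $M\ne0$. By (D.1), $\Sigma\neq0$, so there is a nonzero $v$ in its range. If $M=0$, then $f(v)=0$ and $\Sigma Av=0$. But $2A$ swaps the blocks, so $Av\ne0$ and $f(Av)=0$. This contradicts (D.1).

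**Step 2: Fixed $P$.** Let $\hat\beta$ be the two-stage least squares estimator. Then $\hat\gamma'\hat\eta(b)=\hat\gamma'\hat\pi\,(\hat\beta-b)$, and $\hat\gamma'\hat\pi\overset{p}{\to}\gamma'\pi>0$. By (2.1), both endpoints of $CI_n(b)$ are within $O_p(n^{-1/2})(1+|b|)$ of this quantity, uniformly in $b$. So $\sup_{b\in CS_n}|b-\hat\beta|=O_p(n^{-1/2})$.

Uniformly over any such neighborhood of $\hat\beta$, the bounds in Step 2 of Appendix B show that the endpoints equal
$$\hat\gamma'\hat\pi\,(\hat\beta-b)\mp z\varsigma/\sqrt n+o_p(n^{-1/2}),$$
where $\varsigma^2>0$ is the asymptotic variance of $\sqrt n\,\hat\gamma'\hat\eta(\beta^*)$. Thus $CS_n$ contains, and is contained in, intervals of the form $\hat\beta\pm(z\varsigma/\gamma'\pi+o_p(1))/\sqrt n$. Since $\varsigma/\gamma'\pi$ is the asymptotic standard deviation of $\sqrt n(\hat\beta-\beta^*)$, the claim follows. ∎

## References

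Andrews, I., and A. Mikusheva (2016): "A Geometric Approach to Nonlinear Econometric Models," *Econometrica*, 84.

Bei, X., and M. Navjeevan (2026): "Inference under First-Order Degeneracy," arXiv:2602.07377.

Berger, R. L., and D. D. Boos (1994): "P Values Maximized over a Confidence Set for the Nuisance Parameter," *Journal of the American Statistical Association*, 89.

Borell, C. (1975): "The Brunn–Minkowski Inequality in Gauss Space," *Inventiones Mathematicae*, 30.

Gil-Pelaez, J. (1951): "Note on the Inversion Theorem," *Biometrika*, 38.

Gretton, A., K. Borgwardt, M. Rasch, B. Schölkopf, and A. Smola (2012): "A Kernel Two-Sample Test," *Journal of Machine Learning Research*, 13.

"IV Inference Robust to Weak Identification and Treatment Effect Heterogeneity" (2026): arXiv:2612.42488.

Kline, P., R. Saggio, and M. Sølvsten (2020): "Leave-Out Estimation of Variance Components," *Econometrica*, 88.

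Kwapień, S. (1994): "A Remark on the Median and the Expectation of Convex Functions of Gaussian Vectors," in *Probability in Banach Spaces, 9*, Birkhäuser.

Kwaśnicki, M. (2019): "Fluctuation Theory for Lévy Processes with Completely Monotone Jumps," *Electronic Journal of Probability*, 24.

Laurent, B., and P. Massart (2000): "Adaptive Estimation of a Quadratic Functional by Model Selection," *Annals of Statistics*, 28.

Lee, S. (2018): "A Consistent Variance Estimator for 2SLS When Instruments Identify Different LATEs," *Journal of Business & Economic Statistics*, 36.

Moré, J. J., and D. C. Sorensen (1983): "Computing a Trust Region Step," *SIAM Journal on Scientific and Statistical Computing*, 4.

Shi, X. (2015): "A Nondegenerate Vuong Test," *Quantitative Economics*, 6.

Stoye, J. (2020): "A Simple, Short, but Never-Empty Confidence Interval for Partially Identified Parameters," arXiv preprint.

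Sudakov, V. N., and B. S. Tsirelson (1978): "Extremal Properties of Half-Spaces for Spherically Invariant Measures," *Journal of Soviet Mathematics*, 9.

Verdinelli, I., and L. Wasserman (2024): "Decorrelated Variable Importance," *Journal of Machine Learning Research*, 25; arXiv:2111.10853.

Vestre, A. (2026): "Inference on the TSLS Estimand with Weak Instruments and Treatment Effect Heterogeneity," arXiv:2606.07871.

Yap, L. (2024): "Inference with Many Weak Instruments and Heterogeneity," arXiv:2408.11193.
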